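\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Supercritical Polyharmonic Equations]{Uniqueness and Nonuniqueness of Entire, Radial Solutions of Supercritical, Polyharmonic Lane--Emden Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive, radial solutions on $\R^n$ of
\[
(-\Delta)^m u=u^p,\quad n>2m,\quad p>(n+2m)/(n-2m).
\]
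For $m=1$ (classically) and $m=2$ (by Gazzola and Grunau) it is known that
\[
\begin{gathered}
\textit{there is exactly one such solution with }u(0)=1,\\
\textit{and it is asymptotic to the explicit singular solution at infinity.}
\end{gathered}\tag{$*$}
\]
We prove that $(*)$ holds for all admissible $n$ and $p$ if and only if $m\le 11$. For these orders we also show that the Joseph--Lundgren condition decides whether the solution stays below the singular one or crosses it infinitely often. For every $m\ge12$ and all large $n$ and $p$, there is instead a two-parameter family of stable solutions with $u(0)=1$. The change occurs because a pair of roots of an indicial equation crosses the imaginary axis.
\end{abstract}

\maketitle
{\scriptsize\tableofcontents}

\section{Introduction}\label{s1}

Let $m,n\in\mathbb N$ and consider the supercritical Lane--Emden equation of order $2m$,
\begin{equation}\label{LE}
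(-\Delta)^m u=u^p\ \text{ in }\R^n,\quad n>2m,\quad p>\frac{n+2m}{n-2m}.
\end{equation}
A positive, radial solution $u\in C^{2m}(\R^n)$ will be called \emph{regular}. Regular solutions exist \cite{LGZ06}, and the scaling $u\mapsto\alpha u(\alpha^{(p-1)/(2m)}\,\cdot\,)$ allows one to prescribe $u(0)$. Introducing
\begin{equation}\label{par}
a=\frac m{p-1},\quad \delta=\frac n2-m-2a>0,\quad a_j=a+j,\quad b_j=a_j+\delta,\quad 0\le j\le m-1,
\end{equation}
one also has the singular solution
\begin{equation}
u_s(x)=L|x|^{-2a},\qquad L^{p-1}=4^m\prod_{j=0}^{m-1}a_jb_j .
\end{equation}
This paper is devoted to the question:
\begin{equation}\label{Q}
\begin{gathered}
\textit{Is the regular solution of \eqref{LE} unique up to scaling,}\\
\textit{and does it satisfy $u(x)/u_s(x)\to1$ as $|x|\to\infty$?}
\end{gathered}
\end{equation}

For $m=1$ the affirmative answer is classical, see \cite{JL73}, \cite{Wa93}. For $m=2$ it is the theorem of Gazzola and Grunau \cite{GG06}; the position of $u$ relative to $u_s$ was subsequently determined in \cite{FGK09}, \cite{Ka09}. For $m\ge3$ we are not aware of an answer to either half of \eqref{Q}. A radial solution is fixed by the $m$ numbers $(-\Delta)^ju(0)$, $0\le j\le m-1$. After scaling, a single shooting parameter remains if $m=2$, and solutions are ordered by it. This ordering is lost for $m\geq3$.

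Our main results, Theorems \ref{tU} and \ref{tN} and Corollary \ref{cM}, state that
\begin{equation}\label{ans}
\textit{the answer to \eqref{Q} is yes for all admissible $n,p$ if and only if $m\le11$.}
\end{equation}
Moreover, let
\begin{equation}\label{H}
H=\prod_{j=0}^{m-1}[(n/2)-m+2j]^2
\end{equation}
be the best constant in Rellich's inequality $\|(-\Delta)^{m/2}f\|_2^2\ge H\||x|^{-m}f\|_2^2$, see \cite{Ya99}. For $m\le11$ we prove that $u<u_s$ if $pL^{p-1}\le H$, and that $u-u_s$ changes sign infinitely often otherwise. For $m\ge12$ uniqueness fails even among \emph{stable} solutions, that is, those with $(-\Delta)^m-pu^{p-1}\ge0$ on $C_0^\infty(\R^n)$.

It is instructive to compare \eqref{ans} with neighboring problems, in which the order plays no role. At the critical exponent, positive entire solutions are unique up to scaling and translation for every $m$ \cite{WX99}, and the singular solutions have recently been classified for every $m$ as well \cite{Ko26}. Uniqueness in a ball under Navier conditions also holds for every $m$ \cite{CS20}.

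The idea behind \eqref{ans} comes from the work of Gesztesy, Hunziker, and Teschl \cite{GHT23} on essential self-adjointness of $(-1)^m d^{2m}/dx^{2m}+cx^{-2m}$. Their indicial polynomial is a real-rooted polynomial plus a constant. They show that a vertical line carries at most one real root or one conjugate pair, and they count the roots on each side of a critical line by determining when that line can be crossed. The linearization of \eqref{LE} at $u_s$ is an Euler equation whose indicial equation has the same structure:
\begin{equation}\label{P}
P(z)=p,\qquad P(z)=\prod_{j=0}^{m-1}\Big(1-\frac z{a_j}\Big)\Big(1+\frac z{b_j}\Big).
\end{equation}
Here the critical line is the imaginary axis. For $m\le11$ no root ever reaches it, while for $m\ge12$ an additional pair can cross it, producing additional solutions.

To pass from roots to the nonlinear equation we use the theory of cyclic feedback systems of Mallet-Paret and Smith \cite{MS90}, which was applied to large solutions of polyharmonic equations in \cite{DLS14}. The main work is then to exclude periodic orbits. We do this by combining a reflection argument of moving plane type, Popov's multiplier from control theory, and Lieb's sharp inequality \cite{Li83}. The order twelve has appeared before: following Kozlov \cite{Ko99}, Astashova \cite{As13} found blow-up solutions of $y^{(m)}=y^p$ without power asymptotics for $m=12,13,14$. Her characteristic equation is, up to normalization, the limit of \eqref{P} as $n\to\infty$.

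Section \ref{s2} rewrites \eqref{LE} as a cyclic system and collects the facts we need about it. Section \ref{s3} locates the roots of \eqref{P}. Periodic solutions are excluded in Section \ref{s4}, and the main results are proved in Section \ref{s5}. Appendix \ref{sA} contains the estimates in which the hypothesis $m\le11$ is used.

As for notation, $\partial=d/dt$, $x^+=\max(x,0)$, and $(z)_k=z(z+1)\cdots(z+k-1)$. The mean of a periodic function $f$ is $\av f$. Since $m=1$ is classical, we assume $m\ge2$.

\section{The Emden--Fowler System and Its Sign Count}\label{s2}

Put $t=\ln(|x|^2)$ and $u=u_sv(t)$. Since
\[
-\Delta\big(|x|^{-2\mu}f(t)\big)=4|x|^{-2\mu-2}(\mu-\partial)((n/2)-1-\mu+\partial)f(t),
\]
equation \eqref{LE} becomes
\begin{equation}\label{EF}
P(\partial)v=v^p,
\end{equation}
and scaling becomes translation in $t$. One has $P(0)=1$ and $P(-\delta-z)=P(z)$. On $[-b_0,a_0]$, $P$ increases up to $-\delta/2$ and decreases afterwards, and $L^{p-1}P(-\delta/2)=H$.

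To a function $w$ we associate $w_0=w$ and
\begin{equation}\label{chain}
w_{j+1}=(1-\partial/a_j)w_j,\quad w_{m+j+1}=(1+\partial/b_j)w_{m+j},\quad 0\le j\le m-1,
\end{equation}
so that $w_{2m}=P(\partial)w$. Then \eqref{EF} is an autonomous system for the \emph{state} $(v_0,\dots,v_{2m-1})$, in which $v_j'$ depends only on $v_j$ and, strictly monotonically, on the next component in cyclic order. Its only equilibrium with $v>0$ is $v\equiv1$. Derivatives and differences of positive solutions of \eqref{EF} satisfy equations of the form
\begin{equation}\label{lin}
P(\partial)w=qw,\quad q>0\text{ real analytic on }\R.
\end{equation}
For a real solution $w\not\equiv0$ of \eqref{lin}, and $t$ outside the discrete set of zeros of the $w_j$, define the \emph{sign count}
\begin{equation}
N(w,t)=\#\{0\le j<m\,|\,w_jw_{j+1}>0\}+\#\{m\le j<2m\,|\,w_jw_{j+1}<0\}.
\end{equation}

\begin{theorem}[Mallet-Paret and Smith \cite{MS90}, Proposition 1.1 and Main Theorem]\label{tMS}${}$\\
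$(i)$ $N(w,\cdot)$ is nonincreasing. It drops strictly across each $t$ with $w(t)=w'(t)=0$.\\
$(ii)$ Let $v>0$ solve \eqref{EF}, with bounded state and $\liminf_{t\to\infty}v(t)>0$. Then its $\omega$-limit set is the equilibrium $1$, or is a nonconstant periodic orbit, or contains a nonconstant orbit tending to $1$ as $t\to\pm\infty$.
\end{theorem}

Let $G>0$ be the convolution of the $2m$ probability densities $a_je^{a_jt}\chi_{t<0}$ and $b_je^{-b_jt}\chi_{t>0}$. Then $G*e^{z\,\cdot}=e^{z\,\cdot}/P(z)$ for $-b_0<z<a_0$. The bounded solutions of \eqref{EF} on $\R$ are those of $v=G*v^p$. For a positive one, each $v_j$ is a convolution of $v^p$ with a probability density, and $-b_0v<v'<a_0v$.

\begin{lemma}\label{lB}
If $u$ is regular, then $v$ is bounded on $\R$ and $\liminf_{t\to\infty}v(t)>0$.
\end{lemma}
\begin{proof}
By \cite[Theorem 3.1]{WX99}, the functions $U_j=(-\Delta)^ju$, $0\le j\le m$, are positive. Hence they decrease in $r=|x|$, and $r^2U_{j+1}/n\le-rU_j'\le(n-2)U_j$ for $j<m$. Thus $u^p\le Cr^{-2m}u$, so $v$ is bounded.

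Next, every bounded, positive solution of $v=G*v^p$ has $\ell=\limsup_{t\to\infty}v(t)\ge1$. Indeed, $\ell\le\ell^p$, so otherwise $\ell=0$. The state then decays at every exponential rate smaller than $b_0$, by the stable manifold theorem. As $b_0>\delta/2$, the function $V=e^{\delta t/2}v$ and its derivatives decay exponentially at $\pm\infty$, and
\[
P(\partial-\delta/2)V=e^{-(p-1)\delta t/2}V^p .
\]
The polynomial $P(\,\cdot-\delta/2)$ is even. Multiplying by $V'$ and integrating gives the contradiction $\int e^{-(p-1)\delta t/2}V^{p+1}dt=0$.

If now $\liminf_{t\to\infty}v=0$, there are $s_k<t_k$ with $v(s_k)=1/2$, $v\le1/2$ on $[s_k,t_k]$, and $v(t_k)\to0$. Since $v'>-b_0v$, one has $t_k-s_k\to\infty$. A limit of $v(s_k+\cdot\,)$ is then a bounded, positive solution with $\ell\le1/2$, which is impossible.
\end{proof}

\begin{lemma}\label{lF}
Let $w\not\equiv0$ solve \eqref{lin}. Suppose $w=e^{at}W(x)$, where $W$ is radial, analytic near $x=0$, and $W(0)=0$. Then $N(w,t)\le m-1$ for all $t$.
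\end{lemma}
\begin{proof}
Near $-\infty$, $w$ is a convergent series $ce^{(a+l)t}+\cdots$ with $c\ne0$ and $l\ge1$. Hence $w_0w_1<0$ there. Moreover,
\[
w_{m+j}(t)=b_j\int_{-\infty}^te^{-b_j(t-s)}w_{m+j+1}(s)\,ds,\qquad w_{2m}=qw,
\]
so $w_m,\dots,w_{2m}$ have a common sign near $-\infty$. Only the indices $1,\dots,m-1$ can contribute to $N$, and Theorem \ref{tMS}\,$(i)$ applies.
\end{proof}

The following construction is Diekmann's \cite{Di78} for traveling waves.

\begin{lemma}\label{lM}
If $p\le P(-\delta/2)$, there is a regular solution for which $v$ increases strictly from $0$ to $1$. If $p<P(-\delta/2)$, it can be chosen so that $1-v$ decays exponentially as $t\to\infty$.
\end{lemma}
\begin{proof}
First let $p<P(-\delta/2)$. Let $\lambda_0\in(-\delta/2,0)$ solve $P(\lambda_0)=p$, and pick $\lambda_1$ with $\max(2\lambda_0,-\delta/2)<\lambda_1<\lambda_0$, so that $P(\lambda_1)>p$. The function $g(y)=1-(1-y)^p$ increases on $[0,1]$, and $py-Cy^2\le g(y)\le py$ there. Put
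\[
Ty=G*g(y),\qquad \overline y=\min(1,e^{\lambda_0t}),\qquad \underline y=(e^{\lambda_0t}-Ke^{\lambda_1t})^+,\quad K\ge1 .
\]
Then $T\overline y\le\overline y$. Since $\underline y^2\le e^{\lambda_1t}$, one has $T\underline y\ge e^{\lambda_0t}-(pK+C)e^{\lambda_1t}/P(\lambda_1)$, and so $T\underline y\ge\underline y$ for large $K$. The iterates $T^k\overline y$ decrease to a nonincreasing fixed point $y$ between $\underline y$ and $\overline y$. Its limits at $\pm\infty$ are fixed points of $g$. Hence $v=1-y$ is a solution running from $0$ to $1$, strictly increasing by analyticity.

If $p=P(-\delta/2)$, note that $P(-\delta/2)$ increases strictly with $\delta$. Apply the above with real parameters $\delta_k\downarrow\delta$, normalize by $v(0)=1/2$, and pass to the limit.

In both cases the state lies on the unstable manifold of $0$, whose smallest exponent $a$ is simple. So $v=O(e^{at})$ at $-\infty$, that is, $u$ is bounded. Since $n>2m$, $u$ solves \eqref{LE} across the origin in the sense of distributions, and hence classically. Finally, $v'<av$ shows that $u$ decreases, so $u(0)>0$.
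\end{proof}

\section{On the Location of the Roots of $P(\,\cdot\,)=p$}\label{s3}

Part $(i)$ of the first lemma is the analog of \cite[Lemma 4.2]{GHT23}, which is derived there from the Grace--Heawood theorem. We use the logarithmic derivative, because it also gives part $(ii)$.

\begin{lemma}\label{lR}
Let $Q$ be a nonconstant real polynomial with only real zeros, and let $\phi_Q$ be a continuous branch of $-\arg Q$ on $\{z=x+i\xi\,|\,\xi>0\}$.\\
$(i)$ $|Q|$ increases strictly with $\xi$. Thus, a vertical line contains at most one root of $Q=c$ with $\Im z\ge0$.\\
$(ii)$ $\phi_Q$ increases strictly with $x$. Each of its level sets is a smooth graph $x=x(\xi)$, $0<\xi<\infty$, along which $|Q|$ increases strictly to $\infty$.
\end{lemma}
\begin{proof}
The function $S=Q'/Q$ has $\Im S<0$, and $\partial_\xi\ln|Q|=\partial_x\phi_Q=-\Im S$. The range of $\phi_Q$ is the same on every horizontal line. On a level set, $x'(\xi)=-\Re S/\Im S$, and therefore $d\ln|Q|/d\xi=-|S|^2/\Im S>0$.
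\end{proof}

For $P$ we choose the branch $\phi(z)=-\sum_j[\arg(1-z/a_j)+\arg(1+z/b_j)]$, with principal arguments. It tends to $0$ at the points of $(-b_0,a_0)$, and
\begin{equation}\label{phi}
\phi(i\xi)=\sum_{j=0}^{m-1}[\arctan(\xi/a_j)-\arctan(\xi/b_j)]>0,\quad\xi>0.
\end{equation}

Let $\lambda$ be a root of \eqref{P} with $\Im\lambda\ge0$, and let $w=\Re(ce^{\lambda t})\not\equiv0$. Then $N(w,\cdot)$ is periodic and monotone, hence equal to a constant $N(\lambda)$. Two sinusoids whose phases differ by $\vartheta\in(0,\pi)$ have opposite signs during a fraction $\vartheta/\pi$ of the time. Averaging over a period thus gives
\begin{equation}\label{Nl}
N(\lambda)=m-\phi(\lambda)/\pi\quad\text{if }\Im\lambda>0.
\end{equation}

Suppose that $q-p$ in \eqref{lin} decays exponentially at $+\infty$. By asymptotic integration \cite[Ch.~IV]{Co65}, the solutions of \eqref{lin} correspond linearly and bijectively to those of $P(\partial)w=pw$, and corresponding states agree up to a relative error $o(1)$. Nonreal roots of \eqref{P} are simple, since $P'$ has only real zeros. By Lemma \ref{lR}\,$(i)$, each $w\not\equiv0$ therefore has a leading term $t^l\Re(ce^{\lambda t})$ with a single \emph{leading root} $\lambda$, $\Im\lambda\ge0$, and
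\begin{equation}\label{lead}
N(w,t)=N(\lambda)\quad\text{for large }t.
\end{equation}
The same holds at $-\infty$.

\begin{lemma}\label{lC}
Let $\sigma\in(-b_0,0]$. Suppose $|P(\sigma+i\xi)|>p$ whenever $\xi>0$ and $\phi(\sigma+i\xi)\in2\pi\mathbb N$. Then $N(\lambda)\ge m$ for all roots with $\Re\lambda\le\sigma$.
\end{lemma}
\begin{proof}
If $\lambda$ is real, all indices $j<m$ contribute to $N$. Let $\Im\lambda>0$, and suppose $N(\lambda)<m$. By \eqref{Nl}, $\phi(\lambda)\in2\pi\mathbb N$. For small $\xi$ the level curve of $\phi$ through $\lambda$ lies to the right of the line $\Re z=\sigma$. It therefore meets that line at a height $\xi\le\Im\lambda$. There $|P|\le p$ by Lemma \ref{lR}\,$(ii)$, a contradiction.
\end{proof}

\begin{lemma}\label{l11}
Let $m\le11$. Then \eqref{P} has no root on the imaginary axis. One has $N(\lambda)\ge m$ if $\Re\lambda<0$, and $N(\lambda)\le m-1$ if $\Re\lambda>0$.
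\end{lemma}
\begin{proof}
By Lemma \ref{lA}\,$(ii)$ with $\psi=0$, $\phi(i\xi)\ge2\pi$ implies $|P(i\xi)|>p$. Together with \eqref{phi}, $P(0)=1$, and Lemma \ref{lC}, this proves the first two claims. A nonreal root with $\Re\lambda>0$ has $\phi(\lambda)>\phi(i\Im\lambda)>0$, so \eqref{Nl} applies. A positive root exceeds $a_0$, so neither $j=0$ nor any $j\ge m$ contributes to $N$.
\end{proof}

\begin{lemma}\label{l12}
Let $m\ge12$, and let $n$ and $p$ be sufficiently large. Then $p<P(-\delta/2)$, and \eqref{P} has at least $m+3$ roots with negative real part, counting multiplicity.
\end{lemma}
\begin{proof}
As $n,p\to\infty$ one has $a\to0$, $\delta\to\infty$, and
\[
\frac{P(z)}p=\frac{(a-z)_m}{(a+1)_m}\prod_{j=0}^{m-1}\Big(1+\frac z{b_j}\Big)\longrightarrow Q(z)=\frac{(-z)_m}{m!}
\]
locally uniformly. Take $\phi_Q(i\xi)=(\pi/2)+\sum_{j=1}^{m-1}\arctan(\xi/j)$. For $m=12$,
\[
\phi_Q(2i)=6.336\ldots>2\pi,\qquad |Q(2i)|^2=\frac4{m^2}\prod_{j=1}^{m-1}\Big(1+\frac4{j^2}\Big)=0.837\ldots<1 .
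\]
Passing from $m$ to $m+1$ increases the first quantity and multiplies the second by $(m^2+4)/(m+1)^2<1$. So for all $m\ge12$ the curve $\phi_Q=2\pi$ meets the imaginary axis at a point where $|Q|<1$, and lies in $\Re z<0$ from there on. By Lemma \ref{lR}\,$(ii)$ it contains a root of $Q=1$ with $\Re z<0$. Its conjugate and the simple root $z=-1$ are two further roots.

By Hurwitz's theorem, \eqref{P} has three roots in $-\delta/2<\Re z<0$. One of them is real, which gives $p<P(-\delta/2)$. The symmetry $P(-\delta-z)=P(z)$ provides at least $m$ roots in $\Re z\le-\delta/2$.
\end{proof}

\section{Absence of Periodic Solutions for $m\le11$}\label{s4}

Let $v>0$ be a nonconstant solution of \eqref{EF} with least period $2\pi/\xi$. Rescaling time, we regard $v$ as a $2\pi$-periodic solution of $P(\xi\partial)v=f$, where $f=v^p$. We abbreviate $P_k=P(ik\xi)$ and $\phi=\phi(i\xi)$. Theorem \ref{tP} below rests on two lemmas, both valid for all $m$. The first restricts the frequency.

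\begin{lemma}\label{lS}
One has $\phi>\pi$ and $\sum_{k\ge1,\,k\text{ odd}}\Re(1/P_k)\ge0$.
\end{lemma}
\begin{proof}
\emph{Step 1: The shape of $v$.} Let $\cU$ be the set of smooth $2\pi$-periodic functions whose derivative has exactly two zeros per period, both simple. Apply Theorem \ref{tMS}\,$(i)$ to $v'$ and to $v-v(\,\cdot+s)$, $0<s<2\pi$. Their sign counts are periodic, hence constant. Therefore $t\mapsto(v,v')$ is a regular, simple closed curve, and its tangent $(v',v'')$ makes exactly one full turn. The tangent passes through the vertical direction only clockwise. Thus $v\in\cU$, and so $f\in\cU$.

By Rolle's theorem, if $h\in\cU$, $\kappa\in\R$, and $y$ is the periodic solution of $(1+\kappa\partial)y=h$, then $y\in\cU$.

\emph{Step 2: Midpoints.} For $y\in\cU$ the sets $\{y\ge\ell\}$, $\min y\le\ell\le\max y$, are strictly nested arcs. Lift them to intervals around one maximum point, with midpoints $c(\ell)$ and half-lengths $d(\ell)\in[0,\pi]$. The range $[c^-(y),c^+(y)]$ of $c$ has length less than $\pi$. Since
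\[
\av{ye^{-it}}=\frac1\pi\int e^{-ic(\ell)}\sin d(\ell)\,d\ell,
\]
this coefficient is nonzero and has argument $-\omega(y)$ with $\omega(y)\in[c^-(y),c^+(y)]$. The quantities $c^\pm,\omega$ can be continued continuously along paths in $\cU$. Moreover,
\begin{equation}\label{refl}
c^+(y)\le\mu\le c^-(y)+\pi\ \text{ implies }\ y(\mu+s)\le y(\mu-s),\quad0\le s\le\pi,
\end{equation}
because every midpoint is then at least as close to $\mu-s$ as to $\mu+s$ on the circle.

Let $h=y-Ay'-By''$ with $A,B>0$, and put $\mu=c^+(y)$. We claim that
\begin{equation}\label{viol}
h(\mu+s)>h(\mu-s)\quad\text{for some }s\in(0,\pi).
\end{equation}
Choose $\ell$ with $c(\ell)=\mu$. There are three cases.
\begin{itemize}
\item If $s=d(\ell)\in(0,\pi)$, the function $y(\mu+\cdot\,)-y(\mu-\cdot\,)$ attains its maximum $0$ at $s$, by \eqref{refl}. Hence $y''(\mu+s)\le y''(\mu-s)$. Also $y'(\mu+s)<0<y'(\mu-s)$, and \eqref{viol} follows.
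\item If $d(\ell)=0$, then $y'(\mu)=0>y''(\mu)$, and $y'''(\mu)\le0$ by \eqref{refl}. So $h'(\mu)>0$, and small $s$ will do.
\item If $d(\ell)=\pi$, then $y'=0<y''$ and $y'''\ge0$ at $\mu+\pi$. So $h'(\mu+\pi)<0$, and $s$ near $\pi$ will do.
\end{itemize}

\emph{Step 3: $\phi>\pi$.} Given $h\in\cU$ and $j$, let $y_\kappa\in\cU$ solve
\[
(1-\kappa\partial/a_j)(1+\kappa\partial/b_j)y_\kappa=h,\quad0\le\kappa\le\xi .
\]
Since $a_j<b_j$, \eqref{viol} applies for $\kappa>0$. By \eqref{refl} for $h$, the value $c^+(y_\kappa)$ then avoids the nondegenerate interval $[c^+(h),c^-(h)+\pi]$. It starts at $c^+(h)$, so $c^+(y_\xi)<c^+(h)$. Meanwhile $\omega$ decreases by $\arctan(\xi/a_j)-\arctan(\xi/b_j)$.

Doing this for $j=0,\dots,m-1$ joins $f$ to $v$ by a path along which $c^+$ drops and $\omega$ drops by $\phi$. But $f$ and $v$ have the same level arcs, so $c^+$ drops by at least $2\pi$. As $0\le c^+-\omega<\pi$, we obtain $\phi>\pi$.

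\emph{Step 4: The sum.} Let $K(t)=\sum_{k\in\mathbb Z}e^{ikt}/P_k$, so that $v'(s)=\av{K(s-\cdot\,)f'}$. By Step 1, the Poisson means of $K$ belong to $\cU$. They converge to $K$ uniformly. Hence, for each $d\in(0,2\pi)$, there are an arc $J=[s-d,s]$ and a constant $C$ with $K\ge C$ on $J$ and $K\le C$ off $J$.

After a translation, let $(0,d)$, $d\le\pi$, be the shorter of the two arcs on which $f$ is monotone, with $\pm f'>0$ there. Then
\[
\pm v'(s)=\pm\av{[K(s-\cdot\,)-C]f'}>0.
\]
Since $v'$ and $f'$ have the same sign, $s\in(0,d)$ modulo $2\pi$. So $0$ is interior to $J$, and $\pi\notin J$. Thus $K(0)\ge C\ge K(\pi)$, and $K(0)-K(\pi)$ is four times the sum in question.
\end{proof}

The second lemma bounds the gain of the nonlinearity.

\begin{lemma}\label{lI}
Let $\rho>0$ be smooth and $2\pi$-periodic with $\av\rho=1$. Put $\rho_k=\av{\rho e^{-ikt}}$ and $M=\max_{k\ge1}|\rho_k|^2$. If $0<s<1$, $0\le c_k\le1/k$, and $\sum_{k\ge1}c_k\le2$, then
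\begin{equation}\label{E}
E:=\frac1s\bigg(\frac{\av{\rho^{1+s}}}{\av{\rho^s}}-1\bigg)\ge M+\sum_{k\ge1}c_k|\rho_k|^2.
\end{equation}
\end{lemma}
\begin{proof}
With $\sigma=s/(1+s)$, the sharp Hardy--Littlewood--Sobolev inequality on the circle \cite{Li83}, \cite{Be93} reads
\[
\av{\rho^{1+s}}^{2/(1+s)}\ge1+2\sum_{k\ge1}\frac{(\sigma)_k}{(1-\sigma)_k}|\rho_k|^2 .
\]
The $k$th coefficient is at least $s/k$. We may also apply the inequality to the average $k^{-1}\sum_{j=1}^k\rho((t+2\pi j)/k)$, whose first Fourier coefficient is $\rho_k$ and whose norm does not exceed that of $\rho$. Hence
\begin{equation}\label{fw}
\av{\rho^{1+s}}^{2/(1+s)}\ge1+2sB,\qquad B=\max\Big(M,\sum_kc_k|\rho_k|^2\Big)\in[M,2M].
\end{equation}

Next, translate so that $\rho_k=M^{1/2}$ for some $k$. Put $\eta=(1-s)M^{1/2}$, $h=|1-\eta e^{ikt}|^2$, $\nu=s/(1-s)$, and $Y=1-(1-s^2)M$. Then $\av{\rho h}=Y$. Using $(\nu+j)^2\le(1+j)(\nu^2+j)$ and Bernoulli's inequality,
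\[
\av{h^{-\nu}}=\sum_{j\ge0}\Big(\frac{(\nu)_j}{j!}\Big)^2\eta^{2j}\le(1-\eta^2)^{-\nu^2}\le Y^{-\nu^2(1-s)/(1+s)}.
\]
H\"older's inequality now gives
\begin{equation}\label{bw}
\av{\rho^s}\le\av{\rho h}^s\av{h^{-\nu}}^{1-s}\le Y^{s/(1+s)}\le e^{-s(1-s)M}.
\end{equation}

Write $U=2sB$ and $W=2sM$, so that $0\le U-W\le U/2$. From $\ln(1+U)\le U-U^2/[2(1+U)]$ one gets $W-\ln(1+U)\ge-(U-W)/(1+U)$. By \eqref{fw}, \eqref{bw}, and concavity of the logarithm,
\begin{align*}
\ln(1+sE)&\ge\ln(1+U)+\frac{1-s}2[W-\ln(1+U)]\\
&\ge\ln(1+U)-\frac{U-W}{2(1+U)}\ge\ln\Big(1+\frac{U+W}2\Big).
\end{align*}
Thus $E\ge B+M$.
\end{proof}

\begin{theorem}\label{tP}
If $m\le11$, every positive periodic solution of \eqref{EF} is constant.
\end{theorem}
\begin{proof}
Suppose $v$ is nonconstant. By Lemma \ref{lS}, $\phi>\pi$ and
\[
\cos\phi\ge-\sum_{k\ge3,\,k\text{ odd}}|P_1/P_k| .
\]
If $\phi\ge\phi_*\ge\pi$, Lemma \ref{lA}\,$(i)$ and comparison with an integral bound this sum by
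\[
\eta(\phi_*)=e^{0.363-0.7\phi_*}\Big[1+\frac2{\nu-1}\Big(\frac34\Big)^\nu\Big],\qquad\nu=0.64\phi_*-0.132,
\]
and then $\phi\ge(3\pi/2)-\arcsin\eta(\phi_*)$. Since $\eta(\pi)<0.372$, we get $\phi>4.33$. Since $\eta(4.33)<0.11$, we get $\phi>4.6$. Consequently,
\begin{equation}\label{tail}
\psi:=(2\pi-\phi)^+<1.72,\qquad|P_k|\ge(k/3)^{2.8}|P_3|,\quad k\ge3.
\end{equation}

Let $\rho=f/\av f$ and $s=1/p$, and define $E$ by \eqref{E}. As $\av v=\av f$, Parseval's identity gives
\[
1+sE=\frac{\av{\rho v}}{\av v}=1+2\sum_{k\ge1}|\rho_k|^2\Re(1/P_k).
\]
Likewise, $\av{fv'}=0$ gives $\sum_{k\ge1}k|\rho_k|^2\Im(1/P_k)=0$. So for every real $\gamma$ (Popov's multiplier),
\begin{equation}\label{Ex}
E=2\sum_{k\ge1}x_k|\rho_k|^2,\qquad x_k=p\,[\Re(1/P_k)+\gamma k\Im(1/P_k)].
\end{equation}
Here $x_k\le p(1+k^2\gamma^2)^{1/2}/|P_k|$. If $\psi>0$, then $x_1=p(\cos\psi-\gamma\sin\psi)/|P_1|$. Choose
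\[
\gamma=\begin{cases}1.15,&0<\psi\le0.46,\\ \cot\psi,&0.46<\psi<\pi/2,\\ 0,&\text{otherwise.}\end{cases}
\]
Take the first row of Table \ref{T} with $\psi\le\psi_*$. In that row $\gamma\le\gamma_*$. Lemma \ref{lA}\,$(iii)$ and \eqref{tail} yield
\[
x_2\le X_2,\qquad x_k\le X_3(3/k)^{1.8},\quad k\ge3 .
\]
Put $c_2=1/2$ and $c_k=2x_k^+$ for $k\ge3$. Since $X_3\le1/6$ and $\sum_{k\ge3}(3/k)^{1.8}<4.5$, one has $c_k\le1/k$ and $\sum_{k\ge3}c_k\le9X_3$.

If $\psi\le0.46$, then $x_1<1$, by Lemma \ref{lA}\,$(ii)$ and $\cos\psi-\gamma\sin\psi\le e^{-\gamma\psi}$. Moreover, $X_2\le1/4$ and $X_3\le1/18$. In this case take $c_1=1$.

If $\psi>0.46$, then $x_1\le0$ and $X_2<3/4$. In this case take $c_1=0$.

In both cases $\sum_kc_k\le2$ and $\sum_k(2x_k-c_k)^+<1$. As $M>0$, \eqref{Ex} gives $E<M+\sum_kc_k|\rho_k|^2$, contradicting Lemma \ref{lI}.
\end{proof}

\section{Uniqueness for $m\le11$ and Nonuniqueness for $m\ge12$}\label{s5}

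\begin{theorem}\label{tU}
Let $m\le11$, $n>2m$, and $p>(n+2m)/(n-2m)$. For each $\alpha>0$, \eqref{LE} has exactly one regular solution $u_\alpha$ with $u_\alpha(0)=\alpha$. It satisfies
\begin{equation}
\lim_{|x|\to\infty}|x|^{2m/(p-1)}u_\alpha(x)=L.
\end{equation}
In addition, with $H$ as in \eqref{H}:
\begin{itemize}
\item[$(a)$] If $pL^{p-1}\le H$, then $u_\alpha<u_\beta<u_s$ for $\alpha<\beta$, and each $u_\alpha$ is stable.
\item[$(b)$] If $pL^{p-1}>H$, then $u_\alpha-u_s$ changes sign infinitely often.
\end{itemize}
\end{theorem}
\begin{proof}
Existence is contained in \cite{LGZ06}. Let $u$ be any regular solution. By Lemma \ref{lB}, Theorem \ref{tMS}\,$(ii)$ applies to $v$. A periodic $\omega$-limit set is excluded by Theorem \ref{tP}.

By Lemma \ref{l11}, the equilibrium $1$ is hyperbolic, so any convergence to it is exponential. Suppose a nonconstant solution $v_*$ tends to $1$ at both ends. Then $w=v_*-1$ solves an equation \eqref{lin} with $q\to p$ exponentially. Its leading root has positive real part at $-\infty$ and negative real part at $+\infty$. By \eqref{lead} and Lemma \ref{l11}, $N(w,t)\le m-1$ near $-\infty$ and $N(w,t)\ge m$ near $+\infty$. This contradicts Theorem \ref{tMS}\,$(i)$. Hence $v(t)\to1$ as $t\to\infty$.

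Now let $u\ne\widetilde u$ be regular solutions with $u(0)=\widetilde u(0)$. Both are real analytic, so Lemma \ref{lF} applies to $w=v-\widetilde v$ and gives $N(w,t)\le m-1$ for all $t$. But $w\to0$ and $q\to p$ exponentially as $t\to\infty$. So \eqref{lead} and Lemma \ref{l11} give $N(w,t)\ge m$ for large $t$. This contradiction proves uniqueness.

Item $(a)$ follows from uniqueness, Lemma \ref{lM}, and Rellich's inequality, since then $pu_\alpha^{p-1}\le H|x|^{-2m}$.

For $(b)$, let $w=v-1$. All $w_j$ tend to $-1$ at $-\infty$, so $N(w,t)\le m$ for all $t$. Let $\lambda$ be the leading root at $+\infty$, so that $\Re\lambda<0$. Since $p>P(-\delta/2)$, a real $\lambda$ would satisfy $\lambda<-b_0$. Then the indices $0,\dots,m$ would all contribute, giving $N(\lambda)\ge m+1$. So $\lambda$ is nonreal, and $w$ changes sign infinitely often.
\end{proof}

\begin{theorem}\label{tN}
For every $m\ge12$ there are $n_0,p_0$ with the following property. If $n\ge n_0$ and $p\ge p_0$, the initial data $((-\Delta)^ju(0))_{1\le j\le m-1}$ of the regular solutions with $u(0)=1$ contain a smooth manifold of dimension at least two. The corresponding solutions are stable and satisfy $u/u_s\to1$ as $|x|\to\infty$.
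\end{theorem}
\begin{proof}
Take $n,p$ as in Lemma \ref{l12}, and let $d\ge m+3$ be the number of roots of \eqref{P} with negative real part. Let $u$ be the solution from Lemma \ref{lM}, scaled so that $u(0)=1$. Its state converges exponentially. For large $T$ it therefore lies, at time $T$, on the $d$-dimensional local stable manifold $W^s$ of the equilibrium $1$.

For $\mathbf c\in\R^{m-1}$ near the initial data of $u$, solve the radial initial value problem with value $1$ at the origin and remaining data $\mathbf c$. Let $\Psi(\mathbf c)\in\R^{2m}$ be the state at time $T$. We claim that the smooth map $\Psi$ is transversal to $W^s$ at the data of $u$.

Identify tangent vectors with solutions of \eqref{lin} for $q=pv^{p-1}$. The range $F$ of $D\Psi$ has dimension $m-1$. Its nonzero elements have $N\le m-1$ for all $t$, by Lemma \ref{lF}.

Let $\lambda_0\in(-\delta/2,0)$ be the real root of \eqref{P}. Let $S$ consist of $0$ and the solutions whose leading root at $+\infty$ has real part at most $\lambda_0$. This is a subspace of the tangent space of $W^s$. By the symmetry of $P$, $\dim S\ge m+1$. Lemma \ref{lR}\,$(i)$ shows that $|P(\lambda_0+i\xi)|>p$ for all $\xi>0$. So, by Lemma \ref{lC} with $\sigma=\lambda_0$, the nonzero elements of $S$ have $N\ge m$ for large $t$. Hence $F\cap S=\{0\}$ and $F+S=\R^{2m}$, which proves the claim.

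Thus $\Psi^{-1}(W^s)$ is locally a manifold of dimension $(m-1)+d-2m\ge2$. The solutions with data on it are close to $u$ for $|x|^2\le e^T$. Afterwards their states remain close to the equilibrium and converge to it. They are therefore positive, entire, and asymptotic to $u_s$. Finally, $u<u_s$ and $pL^{p-1}<H$. After shrinking the manifold, all these solutions satisfy $pu^{p-1}\le H|x|^{-2m}$, and so they are stable.
\end{proof}

\begin{corollary}\label{cM}
The regular solution of \eqref{LE} is unique up to scaling for all admissible $n$ and $p$ if and only if $m\le11$.
\end{corollary}

\begin{remark}
For fixed $m\ge12$ we do not determine the exact set of pairs $(n,p)$ for which uniqueness fails. Nor do we decide whether all regular solutions are then asymptotic to $u_s$. \hfill$\diamond$
\end{remark}

\appendix
\section{Some Estimates on the Imaginary Axis}\label{sA}

For $\xi>0$ put $\alpha_j=\arctan(\xi/a_j)$ and
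\begin{equation}
\Phi(\xi)=\sum_{j=0}^{m-1}\alpha_j\ge\phi(i\xi),\qquad
R(\xi)=\prod_{j=0}^{m-1}\frac{|a+j+i\xi|}{a+j+1}\le\frac{|P(i\xi)|}p .
\end{equation}
For $m=11$ and $a=0$ these become
\begin{equation}
\Phi_0(\xi)=\frac\pi2+\sum_{j=1}^{10}\arctan\frac\xi j,\qquad
R_0(\xi)=\frac\xi{11}\prod_{j=1}^{10}\Big(1+\frac{\xi^2}{j^2}\Big)^{1/2}.
\end{equation}
The numerical values below are evaluations of explicit expressions of this kind at finitely many points.

\begin{table}[h]
\caption{Columns 3--5 are rounded down. The last two columns are upper bounds for $X_k=(1+k^2\gamma_*^2)^{1/2}/A_k$.}\label{T}
\begin{tabular}{cccccccccc}
\toprule
$\psi_*$&$\xi_0$&$2\pi-\Phi_0(\xi_0)$&$R_0(2\xi_0)$&$R_0(3\xi_0)$&$A_2$&$A_3$&$\gamma_*$&$X_2$&$X_3$\\
\midrule
0.46&1.80&0.467&10.73&107.3&10.1&101&1.15&0.249&0.036\\
0.82&1.60&0.827&6.118&51.73&5.8&49&2.02&0.718&0.126\\
1.21&1.40&1.211&3.412&24.03&3.2&22&0.94&0.666&0.137\\
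1.60&1.20&1.620&1.857&10.73&1.76&10.1&0.38&0.714&0.151\\
1.72&1.15&1.726&1.588&8.714&1.5&8.2&0&0.667&0.122\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{lA}
Let $m\le11$, $a>0$, $\xi>0$, and $\Phi=\Phi(\xi)$.\\
$(i)$ $|P(3i\xi)|\ge e^{0.7\Phi-0.363}|P(i\xi)|$, and $|P(ik\xi)|\ge(k/3)^{0.64\Phi-0.132}|P(3i\xi)|$ for $k\ge3$.\\
$(ii)$ If $\Phi\ge2\pi-\psi$ with $0\le\psi\le0.46$, then $R(\xi)\ge1.02\,e^{-1.15\psi}$.\\
$(iii)$ If $\Phi\ge2\pi-\psi_*$ for a row of Table \ref{T}, then $R(2\xi)\ge A_2$ and $R(3\xi)\ge A_3$.
\end{lemma}
\begin{proof}
$(i)$ On $[0,\pi/2]$,
\[
\tfrac12\ln(1+8\sin^2\alpha)\ge0.7\alpha-0.033,\qquad\frac{9\sin^2\alpha}{1+8\sin^2\alpha}\ge0.64\alpha-0.012 .
\]
Indeed, each left-hand side is first convex and then concave. So it suffices to check $\alpha=\pi/2$ and the local minimum of the difference, which lies near $0.094$ and $0.036$, respectively. Summed over the $\alpha_j$, the first left-hand side is a lower bound for $\ln|P(3i\xi)/P(i\xi)|$. The second is a lower bound for $d\ln|P(i\eta)|/d\ln\eta$ on $\eta\ge3\xi$. This proves $(i)$.

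We prove $(ii)$ and $(iii)$ together, in four steps.

\emph{Step 1: Reduction to $m=11$.} One has
\[
\ln R(k\xi)=\sum_jg_k(\alpha_j)-\ln\Big(1+\frac ma\Big),\qquad g_k(\alpha)=\ln|1+ik\tan\alpha| .
\]
With $\tau=\tan\alpha$, the sign of $g_k''$ is that of $1+(3-k^2)\tau^2+k^2\tau^4$. So $g_k$ is convex for $k=1,2,3$. If $m<11$, keep $a$, and choose $\xi'<\xi$ so that the eleven angles $\arctan(\xi'/(a+j))$ have sum $\Phi$. They are majorized by $(\alpha_0,\dots,\alpha_{m-1},0,\dots,0)$. By Karamata's inequality, $R(k\xi)$ is at least the corresponding quantity for $(11,a,\xi')$. From now on let $m=11$.

\emph{Step 2: $a\ge2$.} Here $1+m/a\le6.5$. If $\Phi\ge2\pi-\psi$, the tangent to $g_k$ at $2\pi/11$ gives
\[
R(\xi)\ge1.02\,e^{-0.65\psi},\qquad R(2\xi)\ge32\,e^{-1.37\psi},\qquad R(3\xi)\ge770\,e^{-1.74\psi}.
\]
These imply $(ii)$ and $(iii)$.

\emph{Step 3: Comparison with $a=0$.} Let $a\le2$. We claim that
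\begin{align}
\Phi(\xi_0(1+0.4a))&\le\Phi_0(\xi_0),&&0<\xi_0\le2.07,\label{c1}\\
R(\zeta(1+0.4a))&\ge0.95\,R_0(\zeta),&&\zeta\ge1.8.\label{c2}
\end{align}

For \eqref{c1}, put $\kappa=1/(1+0.4a)\in[5/9,1]$ and $y_j=2.5+(j-2.5)\kappa$. The left-hand side equals $\Theta(\kappa,\xi_0)=\sum_{j=0}^{10}\arctan(\xi_0/y_j)$, which is convex in $\kappa$ and equals $\Phi_0(\xi_0)$ at $\kappa=1$. So it suffices to treat $\kappa=5/9$. Now
\[
\frac{6.25+\xi_0^2}{\xi_0}\,[\Theta(5/9,\xi_0)-\Theta(1,\xi_0)]=\int_{5/9}^1\sum_{j=0}^{10}(j-2.5)\frac{6.25+\xi_0^2}{y_j^2+\xi_0^2}\,d\kappa,
\]
and each term on the right increases with $\xi_0$. So it suffices to treat $\xi_0=2.07$, where $\Theta(5/9,\xi_0)=6.219\ldots<6.271\ldots=\Phi_0(\xi_0)$.

For \eqref{c2}, the Cauchy--Schwarz inequality gives
\[
|a+j+i\zeta(1+0.4a)|\ge|j+i\zeta|(1+a\beta_j),\qquad\beta_j=0.4+\frac{j(1-0.4j)}{j^2+\zeta^2}.
\]
Each $\beta_j$ is a convex function of $\theta=1/(6.25+\zeta^2)$. At $\zeta=2$, the sum $\sum_{j=0}^{10}\beta_j$ equals $2.961\ldots$ and has $\theta$-derivative $-0.504\ldots$. The tangent there gives $\sum_j\beta_j\ge2.95$ for all $\zeta\ge1.8$. Also, $\beta_j\le0.55$ for all $j$, $\beta_0,\beta_1\ge0.4$, and $\beta_j\ge1/(j+1)$ for $j\ge2$.

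Hence, for each $l$, the sum of the $l$ smallest $\beta_j$ is at least the sum of the first $l$ entries of $(1/11,1/10,\dots,1/2,0.93)$, whose total is less than $2.95$. Since $\beta\mapsto\ln(1+a\beta)$ is increasing and concave, the weak form of Karamata's inequality yields
\[
\frac{R(\zeta(1+0.4a))}{R_0(\zeta)}\ge\prod_{j=0}^{10}\frac{1+a\beta_j}{1+a/(j+1)}\ge\frac{1+0.93a}{1+a}\ge0.95 .
\]

\emph{Step 4: Conclusion for $a\le2$.} By \eqref{c1}, \eqref{c2}, and the monotonicity of $\Phi$ and $R$ in $\xi$,
\[
\Phi(\xi)\ge\Phi_0(\xi_0),\quad\xi_0\le2.07,\quad k\xi_0\ge1.8\quad\text{imply}\quad R(k\xi)\ge0.95\,R_0(k\xi_0).
\]
Together with Table \ref{T}, this proves $(iii)$.

For $(ii)$, choose $\xi_0\in[1.8,2.07]$ with $\Phi_0(\xi_0)=\min(2\pi-\psi,\Phi_0(2.07))$. For $\eta\in[1.8,2.07]$,
\[
\eta(\ln R_0)'(\eta)=\sum_{j=0}^{10}\frac{\eta^2}{j^2+\eta^2}\le3.35,\qquad
\eta\Phi_0'(\eta)=\eta\sum_{j=1}^{10}\frac j{j^2+\eta^2}\ge1.8\times1.62,
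\]
so $(\ln R_0)'\le1.15\,\Phi_0'$ there. Since $R_0(2.07)>1.1$ and $\Phi_0(2.07)<2\pi$, we obtain $R_0(\xi_0)\ge1.1\,e^{-1.15\psi}$. Hence $R(\xi)\ge1.045\,e^{-1.15\psi}$.
\end{proof}

\end{document}
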